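\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\la}{\lambda}
\newcommand{\up}{{\wedge}}
\newcommand{\down}{{\vee}}
\newcommand{\lmod}{\text{--}\mathrm{mod}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[A short proof of faithfulness for arc algebras]{A short proof of faithfulness for the covers of Khovanov arc algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

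\begin{abstract}
We give a short proof of the theorem of Bowman, De Visscher, Dell'Arciprete, Hazi, Muth and Stroppel that the cover $K^m_n$ of the Khovanov arc algebra $H^m_n$ is $(|n-m|-1)$-faithful, and we show that their bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov built his invariant of tangles \cite{Kho02} from bimodules over the arc algebras $H^n_n$. These belong to a two-parameter family $H^m_n$, whose members are idempotent truncations of the quasi-hereditary extended arc algebras $K^m_n$ \cite{CK14,Str09,BS11a}. The extended algebras describe blocks of maximal parabolic category $\mathcal O$ in type $A$, and their representation theory was worked out by Brundan and Stroppel \cite{BS11a,BS10,BS11b}.

Truncation gives a Schur functor $f:K^m_n\lmod\to H^m_n\lmod$, and Rouquier's notion of faithfulness \cite{Rou08} measures how much cohomology this functor preserves. Our purpose is to give a short proof of the following result of Bowman, De Visscher, Dell'Arciprete, Hazi, Muth and Stroppel, which we state in its strong form \cite[Theorem A and Theorem 8.4]{BDD}. The ground field $\Bbbk$ is arbitrary.

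\begin{thmA}
For all $m,n\geq 0$, the pair $(K^m_n,f)$ is an $(|n-m|-1)$-faithful cover of $H^m_n$. Moreover, $f$ induces isomorphisms
\[
\Ext^j_{K^m_n}(X,M)\cong \Ext^j_{H^m_n}(fX,fM)\qquad (0\leq j\leq |n-m|-1)
\]
for every $X\in K^m_n\lmod$ and every $M\in K^m_n\lmod$ with a standard filtration.
\end{thmA}

The proof in \cite{BDD}, which is the only one we know of, first constructs the tilting modules and deduces $0$-faithfulness from their socles and the socle series of standard modules. Higher degrees are then treated using projective resolutions governed by inverse Kazhdan--Lusztig polynomials, a combinatorial estimate for these polynomials, projective functors for $H^m_n$, and a spectral sequence. We need none of these steps. Besides the highest weight structure and duality of $K^m_n$, we use only the basic properties of one family of projective functors $G_i$ (Theorem~\ref{functors}), all of which are also used in \cite{BDD}.

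It is enough to show that each standard module has an injective resolution whose first $|n-m|+1$ terms are labelled by regular weights. The main case is the simple standard module $L$ of minimal weight. Let $L'$ be its counterpart for $K^{m-1}_{n-1}$, and suppose that $n\geq m\geq1$. Sliding a single $\up$ past all $n$ symbols $\down$ produces an exact sequence
\begin{equation}\label{intro}
0\to L\to G_nL'\to G_{n-1}L'\to\cdots\to G_1L'.
\end{equation}
Each $G_iL'$ has a resolution of the required kind by induction, and there are $n\geq n-m+1$ of them, so $L$ has one too. Every other standard module is reached from a lower one by a short exact sequence.

Reading off faithfulness from injective resolutions is the method of Fang and Koenig \cite{FK11}, who used it to reprove the theorem of Hemmer and Nakano \cite{HN04} for Schur algebras; see also Cruz \cite{Cru}. The ideas of starting from the minimal weight and of transporting injective copresentations along the $G_i$ appear in \cite[Proposition 7.1]{BDD}, for two-term copresentations of tilting modules. What we add is the use of \eqref{intro}. It allows one induction, on standard modules and entirely within the categories $K^m_n\lmod$, to handle all degrees at once.

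\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:background} proves two standard lemmas on Schur functors. Section~\ref{sec:comb} fixes notation for weights, and Section~\ref{sec:arc} states what we need from the work of Brundan and Stroppel. Theorem~A is proved in Section~\ref{sec:main}, the key step being Proposition~\ref{key}. Section~\ref{sec:sharp} is a supplement, in which we show that the cover is not $|n-m|$-faithful for any $m,n\geq1$.

\section{Background: Schur functors and dominant dimension}\label{sec:background}

The results of this section are well known (compare \cite{APT92,FK11}), and we include their short proofs. All algebras and modules are finite dimensional over $\Bbbk$, and $D=\Hom_\Bbbk(-,\Bbbk)$.

\subsection{Schur functors and covers}

Fix an algebra $A$ and an idempotent $e\in A$, and put $B=eAe$. The \textsf{Schur functor} is the exact functor $f:A\lmod\to B\lmod$, $M\mapsto eM$. Following \cite{Rou08}, we call $(A,f)$ a \textsf{cover} of $B$ if $f$ is fully faithful on projective modules. For $A$ quasi-hereditary, a cover is \textsf{$i$-faithful} if $f$ induces isomorphisms on $\Ext^j$ between modules with standard filtrations for $0\leq j\leq i$.

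For every $A$-module $X$ there is an isomorphism
\begin{equation}\label{hom}
\Hom_A(X,D(eA))\xrightarrow{\ \sim\ } D(eX),\qquad \varphi\mapsto\big(x\mapsto\varphi(x)(e)\big),
\end{equation}
whose inverse sends $\theta$ to the map $\varphi$ with $\varphi(x)(y)=\theta(yx)$. We call a module \textsf{$e$-injective} if it is a summand of a direct sum of copies of the injective module $D(eA)$. By \eqref{hom}, a simple module $L$ embeds in $D(eA)$ if and only if $eL\neq0$. So the $e$-injective modules are the direct sums of injective hulls of simple modules not killed by $e$.

\subsection{Dominant dimension}

\begin{defn}\label{def:d}
The \textsf{dominant dimension} of $M\in A\lmod$ relative to $e$, written $d(M)$, is the supremum of the integers $r\geq0$ for which there is an exact sequence
\[
0\to M\to I^0\to\cdots\to I^{r-1}
\]
with all $I^j$ $e$-injective. There is no condition for $r=0$, and $d(M)=\infty$ is allowed.
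\end{defn}

\begin{lem}\label{ses}
Let $S$ be the direct sum of the simple $A$-modules killed by $e$, one from each isomorphism class. Then $d(M)\geq r$ if and only if $\Ext^j_A(S,M)=0$ for $0\leq j<r$. Hence, for every exact sequence $0\to M_1\to M_2\to M_3\to0$,
\begin{align}
d(M_1)&\geq\min\{d(M_2),\,d(M_3)+1\},\label{kernel}\\
d(M_2)&\geq\min\{d(M_1),\,d(M_3)\}.\label{extension}
\end{align}
\end{lem}

\begin{proof}
An injective module $I$ is $e$-injective if and only if $\Hom_A(S,I)=0$. A sequence as in Definition~\ref{def:d} extends to an injective resolution, which gives the ``only if'' part. For the ``if'' part, take a minimal injective resolution $I^\bullet$ of $M$, so that $\Ext^j_A(S,M)=\Hom_A(S,I^j)$. The inequalities follow from the long exact sequence for $\Ext_A^\bullet(S,-)$.
\end{proof}

\begin{lem}\label{compare}
If $d(M)\geq r$, then $f$ induces isomorphisms $\Ext^j_A(X,M)\cong\Ext^j_B(fX,fM)$ for all $X\in A\lmod$ and $0\leq j\leq r-2$.
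\end{lem}

\begin{proof}
Restriction of functionals identifies $fD(eA)$ with the injective $B$-module $D(B)$. Formula \eqref{hom}, for $A$ and for $B$, identifies both $\Hom_A(X,D(eA))$ and $\Hom_B(fX,D(B))$ with $D(eX)$, and the map induced by $f$ becomes the identity. So for every $e$-injective $I$, the module $fI$ is injective and $f:\Hom_A(X,I)\to\Hom_B(fX,fI)$ is bijective.

Choose an injective resolution $I^\bullet$ of $M$ with $I^0,\dots,I^{r-1}$ $e$-injective. Then $fI^0\to\cdots\to fI^{r-1}$ begins an injective resolution of $fM$, and the chain map
\begin{equation}\label{chain}
\Hom_A(X,I^\bullet)\to\Hom_B(fX,fI^\bullet)
\end{equation}
is bijective in degrees at most $r-1$. Now take cohomology in degrees at most $r-2$.
\end{proof}

\section{Combinatorics}\label{sec:comb}

\subsection{Weights and regular weights}

Our conventions agree with \cite{BDD}. The set $\Lambda_{m,n}$ of \textsf{weights} consists of the words with $m$ letters $\up$ and $n$ letters $\down$. It is partially ordered by declaring that a weight increases when a subword $\down\up$ is replaced by $\up\down$. The minimal weight is $\omega=\down^n\up^m$ and the maximal weight is $\up^m\down^n$.

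The \textsf{cup diagram} $\underline\la$ is obtained by reading $\down$ as an opening bracket and $\up$ as a closing bracket, joining matching brackets by cups, and attaching rays to the unmatched letters. We call $\la\in\Lambda_{m,n}$ \textsf{regular} if $\underline\la$ has $\min\{m,n\}$ cups.

For the rest of this section let $m,n\geq1$. Given $\nu\in\Lambda_{m-1,n-1}$ and $1\leq i<m+n$, we define $\nu_i^+$ and $\nu_i^-$ in $\Lambda_{m,n}$ by inserting $\down\up$ and $\up\down$, respectively, after the first $i-1$ letters of $\nu$. Thus $\nu_i^+<\nu_i^-$. Every non-minimal weight has the form $\nu_i^-$, and every non-maximal weight has the form $\nu_i^+$. Inserting $\down\up$ adds exactly one cup, so $\nu_i^+$ is regular whenever $\nu$ is.

\subsection{Sliding one letter}

Let $\omega'=\down^{n-1}\up^{m-1}$ be the minimal weight of $\Lambda_{m-1,n-1}$, and put $N=\max\{m,n\}$. For $0\leq k\leq N$ define
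\[
\omega_k=\begin{cases}
\down^k\,\up\,\down^{n-k}\,\up^{m-1}&\text{if }m\leq n,\\
\down^{n-1}\,\up^{m-k}\,\down\,\up^{k}&\text{if }m>n.
\end{cases}
\]
Then $\omega_N=\omega$. Consecutive weights in this chain differ in two adjacent letters, and deleting those letters always leaves $\omega'$. That is, for $1\leq k\leq N$ we have
\begin{equation}\label{slide}
\omega_k=(\omega')_i^+\qquad\text{and}\qquad\omega_{k-1}=(\omega')_i^-,
\end{equation}
where $i=k$ if $m\leq n$, and $i=m+n-k$ if $m>n$.

\begin{eg}
For $(m,n)=(2,3)$ we have $\omega'=\down\down\up$ and
\[
\omega_0=\up\down\down\down\up,\qquad
\omega_1=\down\up\down\down\up,\qquad
\omega_2=\down\down\up\down\up,\qquad
\omega_3=\down\down\down\up\up.
\]
\end{eg}

\section{The arc algebras $K^m_n$ and $H^m_n$}\label{sec:arc}

Theorems~\ref{qh} and~\ref{functors} below are the only facts about arc algebras that enter the proof of Theorem~A. We ignore gradings throughout.

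\subsection{Definition and standard modules}

The \textsf{extended arc algebra} $K^m_n$ is the algebra attached to the block $\Lambda_{m,n}$ in \cite[Section 4]{BS11a}. It has a basis of oriented circle diagrams $\underline\la\mu\overline\nu$ with $\la,\mu,\nu\in\Lambda_{m,n}$, where $\overline\nu$ is the mirror image of $\underline\nu$. These are multiplied by a surgery rule whose details we shall not need. Put $e_\la=\underline\la\la\overline\la$.

\begin{thm}[{\cite[Sections 4 and 5]{BS11a}}]\label{qh}
The $e_\la$ are orthogonal idempotents with sum $1$, and the modules $P(\la)=K^m_ne_\la$ are the pairwise non-isomorphic indecomposable projectives. The algebra $K^m_n$ is quasi-hereditary with weight poset $\Lambda_{m,n}$. Reflection of diagrams induces a duality $\circledast$ on $K^m_n\lmod$ which fixes each simple module.
\end{thm}

We write $L(\la)$ and $\Delta(\la)$ for the simple and standard quotients of $P(\la)$. Then $\nabla(\la)=\Delta(\la)^\circledast$ is the costandard module and $I(\la)=P(\la)^\circledast$ is the injective hull of $L(\la)$. For any quasi-hereditary algebra, a standard module of minimal weight is simple and one of maximal weight is projective. Therefore
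\begin{equation}\label{ends}
\Delta(\omega)\cong L(\omega)\cong\nabla(\omega)\qquad\text{and}\qquad\Delta(\up^m\down^n)\cong P(\up^m\down^n).
\end{equation}

From now on $e$ is the sum of the $e_\la$ over all regular $\la$, and $f$ and $d$ refer to this idempotent. The \textsf{Khovanov arc algebra} is $H^m_n=eK^m_ne$. The $e$-injective modules are the direct sums of modules $I(\la)$ with $\la$ regular.

\subsection{Projective functors}

Let $m,n\geq1$ and $1\leq i<m+n$. Consider the crossingless matching of $m+n$ points with $m+n-2$ points which caps off the points $i$ and $i+1$ and joins the others in order. Tensoring with its geometric bimodule \cite[Sections 3 and 4]{BS10} defines a functor
\[
G_i:K^{m-1}_{n-1}\lmod\to K^m_n\lmod,
\]
denoted $G^{t_i}$ in \cite{BDD}.

\begin{thm}[{\cite[Theorems 4.2, 4.5, 4.10 and Corollaries 4.3, 4.4]{BS10}}]\label{functors}
The functor $G_i$ is exact and commutes with $\circledast$. For every $\nu\in\Lambda_{m-1,n-1}$ we have $G_iP(\nu)\cong P(\nu_i^+)$, and there is an exact sequence
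\begin{equation}\label{Delta}
0\to\Delta(\nu_i^-)\to G_i\Delta(\nu)\to\Delta(\nu_i^+)\to0.
\end{equation}
\end{thm}

Applying $\circledast$ to \eqref{Delta} gives an exact sequence
\begin{equation}\label{nabla}
0\to\nabla(\nu_i^+)\to G_i\nabla(\nu)\to\nabla(\nu_i^-)\to0.
\end{equation}

\begin{lem}\label{Gd}
We have $d(G_iM)\geq d(M)$ for all $M\in K^{m-1}_{n-1}\lmod$.
\end{lem}

\begin{proof}
By duality $G_iI(\nu)\cong I(\nu_i^+)$, and $\nu_i^+$ is regular if $\nu$ is. So the exact functor $G_i$ preserves $e$-injective modules, and hence preserves the sequences of Definition~\ref{def:d}.
\end{proof}

\section{$(|n-m|-1)$-faithfulness}\label{sec:main}

We now apply \eqref{kernel} repeatedly, first descending to the minimal weight through costandard modules and then ascending from it through standard modules.

\begin{prop}\label{key}
For every $\la\in\Lambda_{m,n}$ we have $d(\Delta(\la))\geq|n-m|+1$.
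\end{prop}

\begin{proof}
Put $r=|n-m|+1$. We use induction on $\min\{m,n\}$. If this is $0$, then the only weight is regular, so $e=1$ and $d(M)=\infty$ for all $M$. Now let $m,n\geq1$, so that $N=\max\{m,n\}\geq r$. The pair $(m-1,n-1)$ has the same value of $r$, so the inductive hypothesis and Lemma~\ref{Gd} give
\begin{equation}\label{hyp}
d(G_i\Delta(\nu))\geq r\qquad\text{for all }\nu\in\Lambda_{m-1,n-1}\text{ and }1\leq i<m+n.
\end{equation}

We first treat $\la=\omega$. We have $\nabla(\omega')\cong\Delta(\omega')$ by \eqref{ends}. So for each $1\leq k\leq N$, with $i$ as in \eqref{slide}, the sequence \eqref{nabla} for $\nu=\omega'$ reads
\[
0\to\nabla(\omega_k)\to G_i\Delta(\omega')\to\nabla(\omega_{k-1})\to0.
\]
(For $m\leq n$, these sequences splice together to give \eqref{intro}.) By \eqref{kernel} and \eqref{hyp},
\[
d(\nabla(\omega_k))\geq\min\{r,\ d(\nabla(\omega_{k-1}))+1\}.
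\]
Starting from $d(\nabla(\omega_0))\geq0$, we obtain $d(\nabla(\omega_k))\geq\min\{r,k\}$ for all $k$. Since $N\geq r$ and $\nabla(\omega_N)=\nabla(\omega)\cong\Delta(\omega)$, this proves that $d(\Delta(\omega))\geq r$.

Now let $\la>\omega$, and assume the bound for all smaller weights in $\Lambda_{m,n}$. Write $\la=\nu_i^-$. Then $\nu_i^+<\la$, so \eqref{Delta}, \eqref{kernel} and \eqref{hyp} give
\[
d(\Delta(\la))\geq\min\{r,\ d(\Delta(\nu_i^+))+1\}=r.\qedhere
\]
\end{proof}

The next statement is needed only when $m=n$, where Theorem~A just says that $K^m_n$ is a cover. That is the double centraliser property of \cite[Section 6]{BS10}, which we recover by the usual reduction to the maximal weight.

\begin{cor}\label{cover}
For every $\la\in\Lambda_{m,n}$ we have $d(P(\la))\geq2$.
\end{cor}

\begin{proof}
We again use induction on $\min\{m,n\}$, with the same base case. Let $m,n\geq1$. By induction and Lemma~\ref{Gd}, we have $d(G_iP(\nu))\geq2$ for all $i$ and $\nu$. As $G_iP(\nu)\cong P(\nu_i^+)$, this settles every non-maximal $\la$. The maximal weight is $\la=\nu_m^-$ with $\nu=\up^{m-1}\down^{n-1}$, and by \eqref{ends} the sequence \eqref{Delta} becomes
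\[
0\to P(\la)\to G_mP(\nu)\to\Delta(\nu_m^+)\to0.
\]
Since $d(\Delta(\nu_m^+))\geq1$ by Proposition~\ref{key}, the result follows from \eqref{kernel}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Corollary~\ref{cover} and Lemma~\ref{compare} with $r=2$, the functor $f$ is fully faithful on projectives, so $(K^m_n,f)$ is a cover. If $M$ has a standard filtration, then $d(M)\geq|n-m|+1$ by Proposition~\ref{key} and \eqref{extension}. Lemma~\ref{compare} now gives the required isomorphisms for every $X$ and $0\leq j\leq|n-m|-1$.
\end{proof}

\begin{rmk}
A $(-1)$-faithful cover is sometimes also required to be faithful on modules with standard filtrations. This holds here too. Such a module $M$ has $d(M)\geq1$, so every non-zero submodule of $M$ has non-zero image under $f$.
\end{rmk}

\section{Failure of $|n-m|$-faithfulness}\label{sec:sharp}

We finish by showing that the range of degrees in Theorem~A cannot be enlarged. For $m=n$ this is \cite[Corollary 7.3]{BDD}. In this section only, we use two further results of Brundan and Stroppel.
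\begin{enumerate}
\item[(a)] The module $P(\la)$ is injective if and only if $\la$ is regular \cite[Theorem 6.1]{BS10}. By duality, the $e$-injective modules are therefore exactly the projective-injective modules.
\item[(b)] For $m,n\geq1$ and $1\leq i<m+n$ there is an exact functor $G_i^*:K^m_n\lmod\to K^{m-1}_{n-1}\lmod$ which preserves projectives, commutes with $\circledast$, and satisfies $G_i^*L(\nu_i^+)\cong L(\nu)$ \cite[Corollaries 4.3, 4.4 and Theorems 4.10, 4.11]{BS10}.
\end{enumerate}

\begin{lem}\label{exactvalue}
If $m,n\geq1$, then $d(\Delta(\omega))=|n-m|+1$.
\end{lem}

\begin{proof}
Only the upper bound remains to be proved. By (a) and (b), the exact functor $G_n^*$ preserves $e$-injective modules and sends $\Delta(\omega)\cong L(\omega)$ to $L(\omega')\cong\Delta(\omega')$. Hence $d(\Delta(\omega))\leq d(\Delta(\omega'))$, and we may assume that $\min\{m,n\}=1$, so that $N=|n-m|+1$.

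In this case $d(G_i\Delta(\omega'))=\infty$ by Lemma~\ref{Gd}. With $S$ as in Lemma~\ref{ses}, the sequences $0\to\nabla(\omega_k)\to G_i\Delta(\omega')\to\nabla(\omega_{k-1})\to0$ therefore give
\[
\Ext^N_{K^m_n}(S,\nabla(\omega_N))\cong\Ext^{N-1}_{K^m_n}(S,\nabla(\omega_{N-1}))\cong\cdots\cong\Hom_{K^m_n}(S,\nabla(\omega_0)).
\]
The weight $\omega_0=\up^m\down^n$ has no cups, so it is not regular and the last space is non-zero. Thus $d(\Delta(\omega))\leq N$.
\end{proof}

\begin{thm}
If $m,n\geq1$, then the cover $(K^m_n,f)$ is not $|n-m|$-faithful.
\end{thm}

\begin{proof}
Put $A=K^m_n$, $B=H^m_n$, $M=\Delta(\omega)$ and $r=|n-m|+1$. Let $(I^\bullet,\partial)$ be a minimal injective resolution of $M$. By Lemma~\ref{exactvalue} and the proof of Lemma~\ref{ses}, the modules $I^0,\dots,I^{r-1}$ are $e$-injective, while $I^r$ has a simple submodule $L$ with $eL=0$. By minimality $L\subseteq\partial I^{r-1}$, so we can choose $x\in I^{r-1}$ with $0\neq\partial x\in L$.

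Consider \eqref{chain} for $X=A$. It is bijective in degrees at most $r-1$, so it identifies the coboundaries in degree $r-1$. The map $\varphi:A\to I^{r-1}$, $a\mapsto ax$, is not a cocycle, but $f\varphi$ is one because $eL=0$. Hence the target of \eqref{chain} has strictly larger cohomology in degree $r-1$ than the source. The target still computes $\Ext_B(fA,fM)$ in this degree, since its cocycles are the maps into the kernel of $f\partial$, however $fI^0\to\cdots\to fI^{r-1}$ is continued to an injective resolution of $fM$. Therefore
\[
\dim\Ext^{r-1}_B(fA,fM)>\dim\Ext^{r-1}_A(A,M).
\]
Both $A$ and $M$ have standard filtrations, and $r-1=|n-m|$.
\end{proof}

\end{document}
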